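\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{re}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbf R}\newcommand{\bC}{\mathbf C}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}\newcommand{\ft}{\mathfrak t}
\newcommand{\cV}{\mathcal V}\newcommand{\cS}{\mathcal S}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\he}{\widehat\eta}
\newcommand{\TCM}{T_{\rm CM}}
\newcommand{\dgr}{{\det}_{\rm gr}}
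\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Complex torsion and dynamical zeta function]{Complex torsion, dynamical zeta function, and the Fried conjecture for non unitary twists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Analytic torsion, Ruelle dynamical zeta function, Harish-Chandra modules, superrigidity}

\begin{abstract}
On a closed odd dimensional locally symmetric space, Shen computed the modulus at zero of the Ruelle zeta function twisted by an acyclic representation of the ambient Lie group with an admissible metric. We prove that the value itself is the complex valued torsion of Cappell and Miller, and that no admissible metric is needed. If the space has a Euclidean local factor, or an odd dimensional irreducible factor which is not real hyperbolic, we prove this identity for every acyclic flat vector bundle. Some such hypothesis is necessary: on certain closed hyperbolic $3$-manifolds, there are acyclic flat line bundles whose zeta function vanishes at zero.
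\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This article concerns the value at zero of the Ruelle dynamical zeta function of a closed odd dimensional locally symmetric space, twisted by a flat vector bundle which need not carry a flat metric. We compute this value as a complex number.

For acyclic unitary twists on hyperbolic manifolds, Fried \cite{F86} found that the value is the square of the Ray--Singer torsion, and he conjectured \cite{F87} that this holds more widely. After the work of Moscovici and Stanton \cite{MS}, the unitary case was settled by Shen \cite{S18} for locally symmetric manifolds, and by Shen and Yu \cite{SY} for locally symmetric orbifolds.

Two kinds of non unitary twists have been treated on these spaces. The first consists of restrictions of representations of the ambient Lie group. Here the modulus of the value was obtained by Br\"ocker \cite{Br}, Wotzke \cite{W} and M\"uller \cite{M12} on hyperbolic manifolds, and by Shen \cite{Sadm} in general. The second consists of small deformations of acyclic unitary twists, studied by Spilioti \cite{Sp20}, M\"uller \cite{M20} and Shen \cite{Scx}.

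For contact Anosov flows, Chaubet and Dang \cite{CD} constructed a dynamical torsion by correcting the zeta function with the torsion of a finite dimensional complex. For results on surfaces, see B\'enard--Frahm--Spilioti \cite{BFS} and Humbert--Tao \cite{HT}. Becker and Lawton \cite{BL} recently gave counterexamples to the unitary conjecture in variable negative curvature. A survey can be found in \cite{Sp26}.

We now give precise statements, followed by an outline of the proofs.

\subsection{The zeta function and the complex torsion}
Let $G$ be a linear connected real reductive group \cite[p.~3]{Kn}, with Cartan involution $\theta$, maximal compact subgroup $K$, and Cartan decomposition $\fg=\fp\oplus\fk$. Fix a symmetric bilinear form $B$ on $\fg$, invariant under $G$ and $\theta$, positive definite on $\fp$ and negative definite on $\fk$. It defines a metric on $X=G/K$. Let $\Gamma\subset G$ be discrete, cocompact and torsion free, and put $Z=\Gamma\backslash X$. \emph{We always assume that $m=\dim Z$ is odd.}

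A representation $\rho:\Gamma\to\GL_r(\bC)$ defines a flat vector bundle $F_\rho$ on $Z$. It is called acyclic if $H^\bullet(Z,F_\rho)=0$. The closed geodesics in a non trivial conjugacy class $[\gamma]$ of $\Gamma$ form a manifold $B_{[\gamma]}$. They have a common length $\ell_{[\gamma]}$ and a generic multiplicity $m_{[\gamma]}$. The Ruelle zeta function is given for ${\rm Re}\,\sigma\gg1$ by
\begin{equation}
R_\rho(\sigma)=\exp\Big(\sum_{[\gamma]\ne1}\frac{\chi_{\rm orb}(B_{[\gamma]}/\mathbb S^1)}{m_{[\gamma]}}\Tr[\rho(\gamma)]\,e^{-\sigma\ell_{[\gamma]}}\Big),
\end{equation}
where $\chi_{\rm orb}$ is the orbifold Euler characteristic. It extends meromorphically to $\bC$ \cite[Theorem 0.1]{Scx}.

For acyclic $\rho$, let $\TCM(F_\rho)\in\bC^*$ be the torsion of Cappell and Miller \cite{CM}, normalised as in \cite{Scx} (see Section \ref{S1}). It is a topological invariant, equal to a complex Reidemeister torsion \cite[Theorem 10.1]{CM}. It refines the Ray--Singer torsion $T(F_\rho)$, in that (see \cite[Section 1]{M20})
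\begin{equation}\label{modulus}
|\TCM(F_\rho)|=T(F_\rho)^2 .
\end{equation}
We say that \emph{the Fried identity holds for $\rho$} if $\rho$ is acyclic, $R_\rho$ is holomorphic at $0$, and
\begin{equation}
R_\rho(0)=\TCM(F_\rho).
\end{equation}

\subsection{Results of Shen, M\"uller, Park and Spilioti}
Let $E$ be a finite dimensional representation of $G$, viewed also as a representation of $\Gamma$. A Hermitian metric on $E$ is admissible if $\fp$ acts by symmetric and $\fk$ by antisymmetric operators. When such a metric exists, \cite[Theorem 0.1]{Sadm} states that
\begin{equation}\label{shen}
R_E(\sigma)\sim C_E\,T(F_E)^2\sigma^{r_E}\qquad(\sigma\to0),
\end{equation}
with $|C_E|=1$ and $r_E=0$ if $E$ is acyclic. If moreover $E\simeq E^\theta$, the twist of $E$ by $\theta$, then $C_E=1$. An additional unitary twist is allowed.

For arbitrary $\rho$, the leading Laurent coefficient of $R_\rho$ is an explicit multiple of a product of determinants of the flat Laplacian, with the eigenvalue $0$ removed \cite{M20,Sp20,Scx}. This gives the Fried identity near acyclic unitary representations, where the flat Laplacian is invertible. In general it is not invertible, even for acyclic $\rho$, and its generalised kernel contributes a further factor to $\TCM$. This factor remains in the formulas of Park \cite{P} and M\"uller \cite[Section 1]{M20} for representations of $G$ on hyperbolic manifolds. Evaluating it is our main task.

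\subsection{The main results}
Our first theorem removes both the absolute value and the admissibility assumption from Shen's identity.

\begin{thm}\label{A}
Let $E$ be any finite dimensional complex representation of $G$, and let $\rho_0:\Gamma\to{\rm U}(r)$ be such that $\rho_0\otimes E$ is acyclic. Then the Fried identity holds for $\rho'\otimes E$, for all $\rho'$ in a neighbourhood of $\rho_0$ in $\Hom(\Gamma,\GL_r(\bC))$. In particular, if $E$ is acyclic, then
\begin{equation}
R_E(0)=\TCM(F_E).
\end{equation}
\end{thm}

By \eqref{modulus}, this contains the acyclic case of \cite[Theorem 0.1]{Sadm} and of its corollaries. For trivial $E$, it is the identity of \cite[Theorem 0.1 iii)]{Scx}.

\begin{re}
The theorem also determines the argument of $C_E$ in \eqref{shen} when $E$ is not acyclic. Write $E=E'\oplus E''$, where $E'$ collects the irreducible summands isomorphic to their twist by $\theta$. Then $E''$ is acyclic \cite[Theorem VII.6.7]{BW}, and $C_{E'}$ is the explicit real number of \cite[Theorem 4.4]{Sadm}. Hence $C_E=C_{E'}\,\TCM(F_{E''})/|\TCM(F_{E''})|$.
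\end{re}

The second theorem makes no assumption on the form of $\rho$. If $X$ has no Euclidean factor, a finite cover of $Z$ is a Riemannian product $Z_1\times\dots\times Z_q$ of quotients by irreducible lattices \cite[Theorem 5.22]{Ra}. We say that $Z$ is \emph{of hyperbolic type} if $X$ has no Euclidean factor and every odd dimensional $Z_i$ has constant curvature.

\begin{thm}\label{B}
If $Z$ is not of hyperbolic type, the Fried identity holds for every acyclic finite dimensional complex representation of $\Gamma$.
\end{thm}

This applies, for instance, to all $\Gamma$ in ${\rm SL}_3(\bR)$, in ${\rm SO}^0(p,q)$ with $p,q\ge3$ odd, or in $\bR\times{\rm SL}_2(\bR)$, and to irreducible $\Gamma$ in ${\rm SL}_2(\bC)\times{\rm SL}_2(\bR)$. Knowing the complex value has an arithmetic consequence.

\begin{cor}\label{Gal}
Let $\rho$ be one of the representations in Theorem \ref{A} or \ref{B}. If the matrices $\rho(\gamma)$ have entries in a subfield $\mathbf k\subset\bC$, then $R_\rho(0)\in\mathbf k^*$. In the situation of Theorem \ref{B}, $R_{s\circ\rho}(0)=s(R_\rho(0))$ for every field automorphism $s$ of $\bC$.
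\end{cor}

The hypothesis on $Z$ in Theorem \ref{B} cannot be dropped, even for the modulus.

\begin{thm}\label{C}
Let $Z$ be a closed oriented hyperbolic $3$-manifold whose complex cohomology ring is that of the $3$-torus. Such manifolds exist. Every neighbourhood of the trivial character contains an acyclic character $\rho:\Gamma\to\bC^*$ for which $R_\rho$ has a zero of order $2$ at $\sigma=0$.
\end{thm}

We do not know whether the Fried identity fails for some acyclic twist on every $Z$ of hyperbolic type. Theorems \ref{A} and \ref{B} also hold for orbifolds (Theorem \ref{orb}).

\subsection{The method}
\subsubsection{A Fried identity for modules}
To a $(\fg_\bC,K)$-module $V$ with finite multiplicities we attach a rational function $R_V$ and, if its $(\fg,K)$-cohomology vanishes, a number $\tau(V)\in\bC^*$. Shen's determinant formula \cite{Scx} is our analytic input. It reduces the Fried identity to the equality $R_V(0)=\tau(V)$ for one module $V$ of $\rho$-equivariant functions on $G$. Such modules were introduced in \cite{Scx}, where the relevant one is shown to vanish near acyclic unitary twists. In our situation it need not be zero, unitary or semisimple.

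\subsubsection{Deformation of induced modules}
The main step is Theorem \ref{local}: the equality holds for $V=W\otimes E$ if $E$ is irreducible and $W$ avoids the infinitesimal character of $E^*$. Both sides are multiplicative in $W$, so we may take $W$ parabolically induced. For generic values of the induction parameter, the equality is immediate. Kostant's theorem shows that the zeros and poles of $R_V$ stay away from $0$ as the parameter moves, and we conclude by continuity.

Kostant's theorem plays a similar role in \cite{W,M12}, as does Dirac cohomology in \cite{Sadm}. Passing to induced modules in the Grothendieck group is a standard device; compare Speh \cite{Spe} for the real torsion.

\subsubsection{Unitarity and superrigidity}
As in \cite{S18,Sadm}, the results of Vogan--Zuckerman, Vogan and Salamanca-Riba turn acyclicity into a condition on infinitesimal characters. The openness of this condition is an idea of \cite{Scx}. Theorem \ref{B} uses in addition Margulis' superrigidity, whose relevance is pointed out in \cite{Sadm}. For irreducible $Z$ of higher rank, the equality of moduli in Theorem \ref{B} is thus essentially a consequence of \cite{Sadm}.

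\subsubsection{The counterexample}
We follow the small eigenvalues of the flat Laplacian near the trivial character. Becker and Lawton \cite{BL} also work near the trivial character, and also use the exactness of a finite complex to force a multiplicity. They vary the metric and keep the character unitary. We keep the hyperbolic metric and let the character be complex.

\subsection{Plan of the article}
Section \ref{S1} treats the Cappell--Miller torsion. Sections \ref{S2} and \ref{S3} contain the results on modules. Theorems \ref{A}, \ref{B} and \ref{C} are proved in Sections \ref{S4}, \ref{S5} and \ref{S6}. Section \ref{S7} deals with orbifolds.

\subsection{Notation}
All representations are complex unless stated otherwise. For an operator on a virtual or graded vector space, $\dgr$ is the determinant on the positive (even) part divided by the determinant on the negative (odd) part. We write $Z_G$ for the centre of $G$, $R(K)$ for the representation ring of $K$, and $\sZ(\fg)$ for the centre of the enveloping algebra of $\fg_\bC$.

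\section{The Cappell--Miller torsion}\label{S1}
This section describes the complex torsion in a form which involves no sign conventions. Section \ref{s11} deals with finite dimensional complexes, and Section \ref{s12} with flat bundles.

\subsection{The torsion of a bicomplex}\label{s11}
A \emph{bicomplex} is a finite dimensional graded vector space $C=\bigoplus C^i$ with maps $d,\partial$ of degrees $1,-1$, such that $d^2=\partial^2=0$. Put $\Box=d\partial+\partial d$, and
\[
\chi(C)=\sum(-1)^i\dim C^i,\qquad \chi'(C)=\sum(-1)^ii\dim C^i .
\]
We call $C$ acyclic if $d$ and $\partial$ are both exact. This is an open condition on $(d,\partial)$. In this case, choose $h,k$ of degrees $-1,1$ with $dh+hd=\partial k+k\partial=1$, and set
\begin{equation}
\tau(C)=\det\big((\partial+k)(d+h)|_{C^{\rm odd}}\big).
\end{equation}

\begin{prop}\label{bic}
The following hold.
\begin{enumerate}[i)]
\item The number $\tau(C)$ is non zero, independent of $h,k$, and continuous in $(d,\partial)$.
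\item It is multiplicative in short exact sequences of acyclic bicomplexes.
\item If $\Box$ is invertible, then $C$ is acyclic and $\tau(C)=\prod_i\det(\Box|_{C^i})^{(-1)^ii}$.
\item On a given graded space, the pairs $(d,\partial)$ with $\Box$ invertible are dense among the acyclic pairs.
\item If $C_1$ is any bicomplex and $C_2$ is acyclic, the graded tensor product is acyclic, and $\tau(C_1\widehat\otimes C_2)=\tau(C_2)^{\chi(C_1)}$.
\end{enumerate}
\end{prop}

\begin{proof}
i) For two choices $h,h'$, we have $(d+h)(d+h')=(dh'+hd)+hh'$. The first term has degree $0$ and induces the identity on $\ker d$ and on $C/\ker d$. The second lowers the degree. So the product has determinant $1$ on $C^{\rm even}$ and on $C^{\rm odd}$. Hence $d+h'$ exchanges these spaces isomorphically, and the induced maps on top exterior powers do not depend on $h'$. The same argument applies to $\partial+k$. For continuity, fix a Hermitian metric on each $C^i$, take $h=d^*(dd^*+d^*d)^{-1}$, and choose $k$ similarly.

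ii) An exact subcomplex of a complex of vector spaces is a direct summand. So $h$ and $k$ can be chosen to preserve the subcomplex.

iii) Take $h=\partial\Box^{-1}$ and $k=d\Box^{-1}$. We have $C=\partial C\oplus dC$, and $(\partial+k)(d+h)$ equals $\Box$ on $\partial C$ and $\Box^{-1}$ on $dC$. Put $a_i=\det(\Box|_{\partial C^{i+1}})=\det(\Box|_{dC^i})$. Both sides of the formula equal $\prod_i a_i^{(-1)^{i+1}}$.

iv) The exact differentials of degree $-1$ form a single orbit of the connected group $\prod_i\GL(C^i)$, and this orbit contains $d^*$. So the determinant of the Laplacian of $(d,g\partial g^{-1})$ is a non zero regular function of $g$.

v) The tensor product is acyclic by the K\"unneth formula, and its Laplacian is $\Box_1+\Box_2$. By i) and iv), we may assume that $\Box_2$ is invertible. Multiplying $d_2$ by a scalar close to $1$, we may assume that $\Box_1+\Box_2$ is invertible too. By ii), we may assume that each $\Box_i$ has a single eigenvalue $\lambda_i$. Since $\chi(C_2)=0$, iii) gives
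\[
\tau(C_1\widehat\otimes C_2)=(\lambda_1+\lambda_2)^{\chi(C_1)\chi'(C_2)},\qquad \tau(C_2)=\lambda_2^{\chi'(C_2)}.
\]
As $\chi(C_1)=0$ unless $\lambda_1=0$, the claim follows.
\end{proof}

The torsion of an acyclic bicomplex defined in \cite[Section 6]{CM} is continuous, and is the inverse of the product in iii) when $\Box$ is invertible. By iv), it equals $\tau(C)^{-1}$.

\subsection{Flat vector bundles}\label{s12}
Let $F$ be a flat vector bundle on $Z$. In local flat frames, the exterior differential and the Riemannian codifferential act componentwise on $\Omega^\bullet(Z,F)$. This defines operators $d,\partial$, and the flat Laplacian $\Box=d\partial+\partial d$. It is elliptic with discrete spectrum, but in general not self-adjoint.

The generalised kernel $\Omega_0^\bullet(Z,F)$ of $\Box$ is a bicomplex whose $d$-cohomology is $H^\bullet(Z,F)$. Since $\partial=\pm *d*$, it is an acyclic bicomplex when $H^\bullet(Z,F)=0$. In this case
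\begin{equation}\label{defCM}
\TCM(F)=\tau\big(\Omega_0^\bullet(Z,F)\big)\prod_{i=1}^m{\det}^*\big(\Box|_{\Omega^i(Z,F)}\big)^{(-1)^ii},
\end{equation}
where $\det^*$ is the zeta regularised product of the non zero eigenvalues. This is the inverse of the torsion of \cite[Section 8]{CM}; see \cite[Section 3]{M20}.

\section{The torsion and the zeta function of a module}\label{S2}
Here we formulate the Fried identity for $(\fg_\bC,K)$-modules. Sections \ref{s21} and \ref{s22} collect known facts, and Section \ref{s23} gives the definitions. Sections \ref{s24} and \ref{s25} prove the identity in two elementary situations.

\subsection{The fundamental rank}\label{s21}
Let $\ft$ be a Cartan subalgebra of $\fk$, and let $\fb$ be its centraliser in $\fp$. Then $\fb\oplus\ft$ is a Cartan subalgebra of $\fg$. The fundamental rank $\delta(G)=\dim\fb$ is odd, because $m$ is.

Suppose that $\delta(G)=1$. Fix a unit vector of $\fb$, and use it to identify $\fb^*_\bC$ with $\bC$. The centraliser of $\fb$ in $\fg$ is an orthogonal sum $\fb\oplus\fm$, with $\fm=\fp_\fm\oplus\fk_\fm$. Let $M$ be the connected subgroup with Lie algebra $\fm$. Then $K_M=K\cap M$ is the identity component of the centraliser $Z_K(\fb)$. Let $\fn$ be the sum of the eigenspaces of our unit vector with positive eigenvalues. We use the following results of Shen; see \cite[Section 6]{S18} and \cite[Sections 2.6 and 5.1]{Sadm}.
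\begin{enumerate}[a)]
\item The algebra $\fn$ is abelian of even dimension $2\ell$, and $\ell=0$ exactly when $Z_G$ is noncompact. If $\ell>0$, then $\fb$ acts on $\fn$ by a single weight $\alpha>0$.
\item The representations $\eta_j=\Lambda^j(\fn_\bC^*)$ of $M$ satisfy $\eta_j\simeq\eta_{2\ell-j}$. As representations of $K_M$, $\fp\simeq\fb\oplus\fp_\fm\oplus\fn$.
\item The restriction $R(K)\to R(K_M)$ is injective. For $0\le j\le2\ell$, there is $\he_j\in R(K)$ which restricts to $\sum_i(-1)^i\Lambda^i(\fp^*_{\fm,\bC})\otimes\eta_j$.
\end{enumerate}
Put $c_j=(\ell-j)\alpha$, with $c_0=0$ if $\ell=0$. Thus $c_{2\ell-j}=-c_j$.

\emph{If $\delta(G)\ge3$, all sums and products over $j$ are understood to be empty.} In all cases, we have in $R(K)$
\begin{equation}\label{RK}
\sum_{i}(-1)^ii\,\Lambda^i(\fp_\bC^*)=\sum_j(-1)^{j-1}\he_j .
\end{equation}
Indeed, the character of the left side at $t\in\exp\ft$ is the derivative at $s=1$ of $\det(1-s\Ad(t)|_\fp)$. This polynomial is divisible by $(1-s)^{\delta(G)}$, which settles the case $\delta(G)\ge3$. For $\delta(G)=1$, use b) and c).

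\subsection{Modules}\label{s22}
By a \emph{module} we mean a $(\fg_\bC,K)$-module in which every $K$-type has finite multiplicity. The following facts are classical \cite{KV,V81}. A module has finite length if and only if it is finitely generated, if and only if it is killed by an ideal of finite codimension in $\sZ(\fg)$. Finite length is preserved by tensor product with a finite dimensional representation. Only finitely many irreducible modules have a given infinitesimal character.

We write $\chi_V$ for the infinitesimal character of $V$, when it exists. Let $E$ be an irreducible finite dimensional representation of $G$. Wigner's lemma \cite[Theorem I.5.3]{BW} states that
\begin{equation}\label{Wigner}
\chi_V\ne\chi_{E^*}\ \Longrightarrow\ H^\bullet(\fg,K;V\otimes E)=0 .
\end{equation}
If $\Lambda_E$ is a Harish-Chandra parameter of $E$, then $-\Lambda_E$ is one of $E^*$.

Let $(e_i)$ and $(f_a)$ be orthonormal bases of $(\fp,B)$ and $(\fk,-B)$. The Casimir element is $C^\fg=-\sum e_i^2+\sum f_a^2$. On a module with Harish-Chandra parameter $\Lambda$, it acts by
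\begin{equation}\label{Cas}
B^*(\varrho,\varrho)-B^*(\Lambda,\Lambda).
\end{equation}
Here $B^*$ is the complex bilinear form dual to $B$, and $\varrho$ is the half sum of a system of positive roots.

\subsection{Fried modules}\label{s23}
For a module $V$, put
\[
C^i(V)=\big(\Lambda^i(\fp_\bC^*)\otimes V\big)^K,\qquad d=\sum e^i\wedge\otimes\, e_i,\qquad\partial=-\sum \iota_{e_i}\otimes e_i .
\]
This is a bicomplex, with $d$-cohomology $H^\bullet(\fg,K;V)$. By Kuga's computation \cite[Section II.2]{BW}, which is purely algebraic, its Laplacian is $C^\fg$ acting on the factor $V$. The Hodge star of $\fp$ conjugates $d$ to $\pm\partial$. So $C(V)$ is acyclic if and only if $H^\bullet(\fg,K;V)=0$. In this case we call $V$ \emph{acyclic}, and put $\tau(V)=\tau(C(V))$.

\begin{defin}
The zeta function of a module $V$ is the non zero rational function
\begin{equation}\label{RV}
R_V(\sigma)=\prod_j\dgr\Big(C^\fg+\sigma^2-2c_j\sigma\ \Big|\ (V\otimes\he_j)^K\Big)^{(-1)^{j-1}} .
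\end{equation}
We call $V$ a \emph{Fried module} if it is acyclic, $R_V$ is holomorphic at $0$, and $R_V(0)=\tau(V)$.
\end{defin}

Let $\cS$ be the finite set of $K$-types whose duals occur in $\Lambda^\bullet(\fp_\bC^*)$ or in some $\he_j$. Let $V_\cS$ be the sum of the corresponding isotypic components of $V$. It is finite dimensional. We call $V$ \emph{nondegenerate} if $C^\fg$ is invertible on $V_\cS$.

\begin{prop}\label{formal}
The following hold.
\begin{enumerate}[i)]
\item A nondegenerate module is a Fried module.
\item Let $0\to V'\to V\to V''\to0$ be exact. Then $R_V=R_{V'}R_{V''}$. If two of the modules are acyclic, so is the third, and $\tau(V)=\tau(V')\tau(V'')$. If two of them are Fried modules, so is the third.
\end{enumerate}
\end{prop}

\begin{proof}
Part i) follows from \eqref{RK} and Proposition \ref{bic} iii). Part ii) follows from the exactness of $K$-invariants and Proposition \ref{bic} ii).
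\end{proof}

\subsection{Groups with noncompact centre}\label{s24}

\begin{thm}\label{centre}
If $Z_G$ is noncompact, every acyclic module is a Fried module.
\end{thm}

\begin{proof}
There is a unit vector $a\in\fp$ which is central in $\fg$. Let $V$ be acyclic, and let $A$ be the action of $a$ on $V$. For $t\in\bC$, let $V_t$ be the twist of $V$ by the character $Y\mapsto tB(a,Y)$ of $\fg$, with the same action of $K$. The Casimir of $V_t$ is $C^\fg-2tA-t^2$. So $V_t$ is nondegenerate for all but finitely many $t$. For small $t\ne0$ we get $R_{V_t}(0)=\tau(V_t)$, and $\tau(V_t)\to\tau(V)$ as $t\to0$.

It remains to see that $R_{V_t}(\sigma)$ is holomorphic in $(t,\sigma)$ near $(0,0)$. This is trivial if $\delta(G)\ge3$. If $\delta(G)=1$, then $\fb=\bR a$, $\fg=\fb\oplus\fm$ and $\ell=0$. The virtual space $(V\otimes\he_0)^K$ is represented by the complex computing $\mathcal H=H^\bullet(\fm,K;V)$. On this complex, the Casimir of $V_t$ is the chain map $C^\fm-(A+t)^2$, and $C^\fm$ is homotopic to zero. Therefore
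\[
R_{V_t}(\sigma)=\dgr\big(\sigma^2-(A+t)^2\,\big|\,\mathcal H\big)^{-1}.
\]
Up to a shift, $(C(V),d)$ is the mapping cone of $A$ on the same complex. Since $V$ is acyclic, $A$ is invertible on $\mathcal H$. This gives the required holomorphy.
\end{proof}

\subsection{Products}\label{s25}

\begin{prop}\label{product}
Let $G=G_1\times G_2$, compatibly with $\theta$ and $B$, with $\dim\fp_1$ odd. Let $V_i$ be a module for $G_i$. If $V_2$ is acyclic, then $V_1\boxtimes V_2$ is a Fried module.
\end{prop}

\begin{proof}
Put $V=V_1\boxtimes V_2$, so that $C(V)=C(V_1)\widehat\otimes C(V_2)$. The Hodge star of $\fp_1$ shows that $\chi(C(V_1))=0$. By Proposition \ref{bic} v), $V$ is acyclic and $\tau(V)=1$.

We claim that $R_V=1$. We may assume that $\delta(G)=1$, so that $\delta(G_1)=1$ and $\delta(G_2)=0$. Let $\he_{j,1}$ be the virtual representations attached to $G_1$. By c), $\he_j=\he_{j,1}\boxtimes\sum_i(-1)^i\Lambda^i(\fp_{2,\bC}^*)$. Hence
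\[
(V\otimes\he_j)^K=(V_1\otimes\he_{j,1})^{K_1}\otimes C(V_2).
\]
The differential of $C(V_2)$ is exact and commutes with $C^\fg$. So each graded determinant in \eqref{RV} equals $1$.
\end{proof}

\section{Tensor products with a finite dimensional representation}\label{S3}
Throughout this section, $Z_G$ is compact and $E$ is an irreducible finite dimensional representation of $G$. We prove the following result.

\begin{thm}\label{local}
Let $W$ be a module of finite length, none of whose composition factors has infinitesimal character $\chi_{E^*}$. Then $W\otimes E$ is a Fried module.
\end{thm}

Section \ref{s31} reviews induced modules. In Sections \ref{s32} and \ref{s33} we compute their zeta functions. The proof is completed in Section \ref{s34}.

\subsection{Induced modules}\label{s31}
Let $P=M_PA_PN_P$ be a cuspidal parabolic subgroup of $G$, with $\fa_P\subset\fp$, and put $K_P=K\cap M_P=Z_K(\fa_P)$. Cuspidal means that $\fm_P$ has a Cartan subalgebra $\ft_P\subset\fk$. Then $\fa_P\oplus\ft_P$ is a Cartan subalgebra of $\fg$, so
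\begin{equation}\label{dimA}
\dim\fa_P\ge\delta(G)\ge1 .
\end{equation}
If $\dim\fa_P=1$, then $\ft_P$ is a Cartan subalgebra of $\fk$. After conjugation by $K$, we then have $\fa_P=\fb$ and $\fm_P=\fm$.

For an $(\fm_{P,\bC},K_P)$-module $\xi$ of finite length and $\nu\in\fa_{P,\bC}^*$, let $I(\xi,\nu)$ be the module obtained from $\xi\otimes e^\nu$ by normalised induction. We need four standard facts; see \cite[Chapters VII, VIII and X]{Kn} and \cite[Section 6.6]{V81}.
\begin{enumerate}[(I1)]
\item The functor $I(\cdot,\nu)$ is exact and preserves finite length. As a representation of $K$, $I(\xi,\nu)={\rm Ind}_{K_P}^K\xi$. On this fixed space, the action of $\fg$ is polynomial in $\nu$.
\item If $\xi$ has Harish-Chandra parameter $\Lambda_\xi$, then $I(\xi,\nu)$ has parameter $\nu+\Lambda_\xi$. An irreducible $\xi$ has such a parameter.
\item Let $E=\bigoplus_\mu E_\mu$ be the decomposition into $\fa_P$-weight spaces. Then $I(\xi,\nu)\otimes E$ has a finite filtration with quotients $I(\xi\otimes E_\mu,\nu+\mu)$.
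\item The Grothendieck group of modules of finite length is generated by the $I(\xi,\nu)$, where $P$ is cuspidal and $\xi$ is a discrete series or a limit of discrete series of $M_P$.
\end{enumerate}

\subsection{The character of $\he_j$}\label{s32}

\begin{prop}\label{support}
Assume that $\delta(G)=1$. Let $\fa\subset\fp$ be an abelian subspace, and let $k\in Z_K(\fa)$. If the character of $\he_j$ does not vanish at $k$, then $\dim\fa\le1$. If in addition $\fa=\fb$, then $k\in K_M$.
\end{prop}

\begin{proof}
Choose $u\in K$ with $t=uku^{-1}\in\exp\ft\subset K_M$. By c), the character at $k$ equals $\det(1-\Ad(t)|_{\fp_\fm})\Tr[\eta_j(t)]$. So $t$ fixes no non zero vector of $\fp_\fm$. The centraliser of $\fb$ in $\fp$ is $\fb\oplus\fp_\fm$. Hence $\fb$ is a maximal abelian subspace of the fixed space $\fp^t$.

The centraliser of $t$ in $G$ is reductive, with Cartan decomposition $\fp^t\oplus\fk^t$. So the maximal abelian subspaces of $\fp^t$ are conjugate under $Z_K(t)$. As $\Ad(u)\fa\subset\fp^t$, we may multiply $u$ on the left by an element of $Z_K(t)$ to arrange that $\Ad(u)\fa\subset\fb$. Thus $\dim\fa\le1$. If $\fa=\fb$, then $u$ normalises $\fb$, hence $K_M$, and $k=u^{-1}tu\in K_M$.
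\end{proof}

\subsection{The zeta function of an induced module}\label{s33}

\begin{prop}\label{holo}
Let $P$ be cuspidal, let $\xi$ be irreducible, and put $V_\nu=I(\xi,\nu)\otimes E$. If the infinitesimal character of $I(\xi,\nu_0)$ is not $\chi_{E^*}$, then $R_{V_\nu}(\sigma)$ is holomorphic in $(\nu,\sigma)$ near $(\nu_0,0)$.
\end{prop}

\begin{proof}
We may assume that $\delta(G)=1$. For any $\xi'$ of finite length, Frobenius reciprocity gives an equality of virtual dimensions
\begin{equation}\label{Frob}
\dim\big(I(\xi',\nu)\otimes\he_j\big)^K=\dim(\xi'\otimes\he_j)^{K_P}.
\end{equation}
If $\dim\fa_P\ge2$, then $\he_j$ restricts to zero in $R(K_P)$ by Proposition \ref{support}. For irreducible $\xi'$, the Casimir is scalar on $I(\xi',\nu)$, so $R_{I(\xi',\nu)}=1$. By (I1) and (I3), $R_{V_\nu}=1$.

It remains to treat the case $\fa_P=\fb$. Set
\[
e(\xi')=\frac1{[K_P:K_M]}\sum_i(-1)^i\dim H^i(\fm,K_M;\xi').
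\]
This is an additive function of the $(\fm_\bC,K_M)$-module $\xi'$. By Proposition \ref{support}, the character of $\he_j$ vanishes on $K_P\smallsetminus K_M$. Integrating characters over $K_P$, for each $K_P$-type of $\xi'$, and using c), we find that \eqref{Frob} equals $e(\xi'\otimes\eta_j)$.

\emph{Step 1: Kostant's theorem.} Let $\mathcal W$ be the Weyl group of $(\fg_\bC,\fb_\bC\oplus\ft_\bC)$. Let $\bC_\beta$ be the character of $\fb$ of weight $\beta$. The half sum of the roots in $\fn_\bC$ equals $\ell\alpha$ on $\fb$. It vanishes on $\ft$, since $\fn$ is a real representation of the torus $\exp\ft$. So by Kostant's theorem \cite{Ko}, every irreducible constituent $\bC_\beta\boxtimes\eta$ of $\bC_{\ell\alpha}\otimes H^\bullet(\fn,E)$ satisfies
\begin{equation}\label{Kos}
\beta+\Lambda_\eta\in\mathcal W\Lambda_E .
\end{equation}
Taking the Euler characteristic of the complex $\Lambda^\bullet(\fn^*_\bC)\otimes E$, we obtain
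\begin{equation}\label{EP}
\sum_{j,\mu}(-1)^j\,\bC_{c_j+\mu}\boxtimes(E_\mu\otimes\eta_j)=\sum_\beta\bC_\beta\boxtimes\kappa_\beta ,
\end{equation}
where $\kappa_\beta$ is an integral combination of irreducible representations $\eta$ of $M$ satisfying \eqref{Kos}.

We also apply \eqref{Kos} to the trivial representation. As $\fn$ is abelian, $H^j(\fn,\bC)=\Lambda^j(\fn_\bC^*)$. So every irreducible constituent $\eta$ of $\eta_j$ satisfies
\begin{equation}\label{norm}
c_j^2+B^*(\Lambda_\eta,\Lambda_\eta)=B^*(\varrho,\varrho).
\end{equation}

\emph{Step 2: the zeta function of $I(\xi',\nu)$.} Let $\xi'$ be irreducible, and suppose that $e(\xi'\otimes\eta_j)\ne0$. By Wigner's lemma for $\fm$, we can take $\Lambda_{\xi'}=-\Lambda_\eta$ for some constituent $\eta$ of $\eta_j$. By \eqref{Cas}, (I2) and \eqref{norm}, $C^\fg$ acts on $I(\xi',\nu)$ by $c_j^2-\nu^2$. Therefore
\[
R_{I(\xi',\nu)}(\sigma)=\prod_j\big((\sigma-c_j-\nu)(\sigma-c_j+\nu)\big)^{(-1)^{j-1}e(\xi'\otimes\eta_j)} .
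\]
In the second linear factor, replace $j$ by $2\ell-j$. By b), we get
\begin{equation}\label{RI}
R_{I(\xi',\nu)}(\sigma)=\prod_j\big(\sigma^2-(\nu+c_j)^2\big)^{(-1)^{j-1}e(\xi'\otimes\eta_j)} .
\end{equation}
Both sides are multiplicative in $\xi'$, so \eqref{RI} holds for every $\xi'$ of finite length.

\emph{Step 3: cancellation.} By (I3), \eqref{EP} and \eqref{RI},
\begin{equation}\label{RVnu}
R_{V_\nu}(\sigma)=\prod_\beta\big(\sigma^2-(\nu+\beta)^2\big)^{-e(\xi\otimes\kappa_\beta)} .
\end{equation}
The exponents are integers which do not depend on $\nu$. Suppose that $e(\xi\otimes\kappa_\beta)\ne0$ and $\nu_0+\beta=0$. By Wigner's lemma, we can take $\Lambda_\xi=-\Lambda_\eta$ for some $\eta$ satisfying \eqref{Kos}. Then $\nu_0+\Lambda_\xi\in-\mathcal W\Lambda_E$. This says that $I(\xi,\nu_0)$ has infinitesimal character $\chi_{E^*}$, contrary to our assumption. So no factor of \eqref{RVnu} with non zero exponent vanishes at $(\nu_0,0)$.
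\end{proof}

\subsection{Proof of Theorem \ref{local}}\label{s34}
Consider the Grothendieck group of the modules $W$ which satisfy the hypothesis. For these, $W\otimes E$ is acyclic by \eqref{Wigner}. By Proposition \ref{formal} ii),
\[
W\longmapsto R_{W\otimes E}(\sigma)/\tau(W\otimes E)
\]
is a homomorphism from this group to $\bC(\sigma)^*$. We must show that its values lie in the subgroup of functions equal to $1$ at $\sigma=0$. The Grothendieck group of all modules of finite length is graded by infinitesimal characters. So by (I4), it suffices to consider $W=I(\xi,\nu_0)$ as in Proposition \ref{holo}.

By (I1)--(I3) and \eqref{Cas}, the eigenvalues of $C^\fg$ on $V_\nu$ belong to a finite list of functions of the form ${\rm const}-B^*(\nu+\mu,\nu+\mu)$. By \eqref{dimA}, these are non constant polynomials in $\nu$. Hence there is a sequence $\nu_n\to\nu_0$ with $V_{\nu_n}$ nondegenerate, and so $R_{V_{\nu_n}}(0)=\tau(V_{\nu_n})$. By Proposition \ref{holo}, $R_{V_{\nu_0}}$ is holomorphic at $0$ and the left side tends to $R_{V_{\nu_0}}(0)$. By (I1) and Proposition \ref{bic} i), the right side tends to $\tau(V_{\nu_0})$. \qed

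\section{The Fried identity for representations of $G$}\label{S4}
We return to the manifold $Z$. Section \ref{s41} translates the Fried identity into a statement about a module. Section \ref{s42} treats twists by representations of $G$, and Section \ref{s43} proves Theorem \ref{A}.

\subsection{The module attached to a flat bundle}\label{s41}
For $\rho:\Gamma\to\GL_r(\bC)$, let $\cV(\rho)$ be the space of smooth right $K$-finite functions $f:G\to\bC^r$ with $f(\gamma g)=\rho(\gamma)f(g)$. The pair $(\fg_\bC,K)$ acts on it by right translation.

For a finite dimensional representation $Q$ of $K$, the space $(\cV(\rho)\otimes Q)^K$ consists of the smooth sections of a vector bundle on $Z$. On it, $C^\fg$ acts as a generalised Laplacian, denoted by $C^{Q,\rho}$. Its generalised kernel is finite dimensional. Consequently
\[
\cV_0(\rho)=\{f\in\cV(\rho):(C^\fg)^Nf=0\text{ for some }N\}
\]
is a module. For $Q=\Lambda^\bullet(\fp_\bC^*)$ we obtain the flat Laplacian, and
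\begin{equation}\label{Om0}
C(\cV_0(\rho))=\Omega_0^\bullet(Z,F_\rho)
\end{equation}
as bicomplexes.

We recall the determinant formula of \cite[Section 5]{Scx}, which holds for arbitrary $\rho$; the unitary case is in \cite[Section 7]{S18}. If $\delta(G)\ge3$, then $R_\rho=1$. If $\delta(G)=1$, there are odd polynomials $P_j=P_{2\ell-j}$ such that
\begin{equation}\label{detf}
\begin{aligned}
R_\rho(\sigma)&=\prod_jZ_j(\sigma-c_j)^{(-1)^{j-1}},\\
Z_j(\sigma)&=e^{P_j(\sigma)}\dgr\big(C^{\he_j,\rho}-c_j^2+\sigma^2\big).
\end{aligned}
\end{equation}
Here $Z_j$ is the Selberg zeta function of $(\eta_j,\rho)$, and the determinants are zeta regularised.

\begin{prop}\label{global}
For every $\rho$,
\begin{equation}\label{lim}
\lim_{\sigma\to0}\frac{R_\rho(\sigma)}{R_{\cV_0(\rho)}(\sigma)}=\prod_{i=1}^m{\det}^*\big(\Box|_{\Omega^i(Z,F_\rho)}\big)^{(-1)^ii}.
\end{equation}
The representation $\rho$ is acyclic if and only if $\cV_0(\rho)$ is acyclic. The Fried identity holds for $\rho$ if and only if $\cV_0(\rho)$ is a Fried module.
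\end{prop}

\begin{proof}
Formula \eqref{lim} is a restatement of \cite[Theorem 0.1 ii)]{Scx}. To derive it, note that as $s\to0$,
\[
\det(C^{Q,\rho}+s)\sim{\det}^*(C^{Q,\rho})\cdot\det\big(C^\fg+s\,|\,(\cV_0(\rho)\otimes Q)^K\big).
\]
The symmetry $j\mapsto2\ell-j$ gives $\sum_j(-1)^jP_j(-c_j)=0$. So by \eqref{RV} and \eqref{detf}, the limit is the value of the homomorphism $Q\in R(K)\mapsto\det^*(C^{Q,\rho})\in\bC^*$ at $\sum_j(-1)^{j-1}\he_j$. Now \eqref{RK} gives \eqref{lim}. The other assertions follow from \eqref{defCM}, \eqref{Om0} and \eqref{lim}.
\end{proof}

\subsection{Twisting by a representation of $G$}\label{s42}

\begin{prop}\label{reduce}
Let $\rho'$ and $E$ be finite dimensional representations of $\Gamma$ and of $G$, and put $\rho=\rho'\otimes E$. There is a submodule $W\subset\cV(\rho')$ of finite length such that $\cV_0(\rho)$ is acyclic (resp.\ a Fried module) if and only if $W\otimes E$ is.
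\end{prop}

\begin{proof}
The map which sends $f\otimes v$ to the function $g\mapsto f(g)\otimes gv$ identifies $\cV(\rho')\otimes E$ with $\cV(\rho)$, compatibly with $(\fg_\bC,K)$. Let $U\subset\cV_0(\rho)$ be generated by $\cV_0(\rho)_\cS$. It has finite length. Let $W$ be the image of the contraction $U\otimes E^*\to\cV(\rho')$. Then $W$ has finite length, and $U\subset W\otimes E\subset\cV(\rho)$.

The generalised kernel of $C^\fg$ on $\cV(\rho)_\cS$ is $U_\cS$. So both $\cV_0(\rho)/U$ and $(W\otimes E)/U$ are nondegenerate. The claim follows from Proposition \ref{formal}.
\end{proof}

We shall use the converse of Wigner's lemma for unitary modules. It is due to Vogan--Zuckerman \cite{VZ}, Vogan \cite{V84} and Salamanca-Riba \cite{SR}, and is stated in this form in \cite[Theorem 6.4]{Sadm}. If $\pi$ is an irreducible unitary module and $E$ is irreducible, then
\begin{equation}\label{VZS}
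\chi_\pi=\chi_{E^*}\ \Longrightarrow\ H^\bullet(\fg,K;\pi\otimes E)\ne0 .
\end{equation}

\subsection{Proof of Theorem \ref{A}}\label{s43}
Acyclicity is an open condition on representations of $\Gamma$, as one sees from the cochain complex of a triangulation. So if $Z_G$ is noncompact, the theorem follows from Theorem \ref{centre} and Proposition \ref{global}.

Assume that $Z_G$ is compact. Then $E$ is completely reducible, and we may assume that it is irreducible. Put $\chi=\chi_{E^*}$, and consider the condition
\begin{equation}\label{H}
\cV(\rho')\text{ has no irreducible submodule with infinitesimal character }\chi .
\end{equation}
A module of finite length is the direct sum of its generalised $\sZ(\fg)$-eigenspaces. So under \eqref{H}, the module $W$ of Proposition \ref{reduce} satisfies the hypothesis of Theorem \ref{local}. By Proposition \ref{global}, the Fried identity then holds for $\rho'\otimes E$. It remains to prove \eqref{H} for $\rho'$ near $\rho_0$.

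First take $\rho'=\rho_0$. The space $\cV(\rho_0)$ has an invariant $L^2$-product. An irreducible submodule $\pi$ is therefore unitary. It is also a direct summand, since its $K$-isotypic components are finite dimensional. If $\chi_\pi=\chi$, then \eqref{VZS} gives a non zero summand of
\[
H^\bullet(\fg,K;\cV(\rho_0)\otimes E)=H^\bullet(Z,F_{\rho_0\otimes E})=0 .
\]
This is impossible, so \eqref{H} holds for $\rho_0$.

Now suppose that \eqref{H} fails along a sequence $\rho_n\to\rho_0$. Choose a finite dimensional unitary representation $Q$ of $K$ with $(\pi\otimes Q)^K\ne0$ for each of the finitely many irreducible $\pi$ with $\chi_\pi=\chi$. We obtain non zero $f_n\in(\cV(\rho_n)\otimes Q)^K$ on which $\sZ(\fg)$ acts by $\chi$. View them as sections of the fixed bundle $(G\times_KQ)\otimes\bC^r$ on $X$.

Fix a compact set $D\subset X$ with $\Gamma D=X$, and normalise $f_n$ by $\max_D|f_n|=1$. By equivariance and the convergence of $\rho_n$, the $f_n$ are uniformly bounded on compact sets. They solve the fixed elliptic equation $C^\fg f_n=\chi(C^\fg)f_n$. So a subsequence converges in $C^\infty$ on compact sets. The limit is a non zero element of $(\cV(\rho_0)\otimes Q)^K$ on which $\sZ(\fg)$ acts by $\chi$.

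Thus the $\chi$-eigenspace of $\cV(\rho_0)$ is non zero. By ellipticity it is a module, so it has finite length and contains an irreducible submodule. This contradicts \eqref{H} for $\rho_0$. \qed

\section{Arbitrary acyclic twists}\label{S5}
This section proves Theorem \ref{B} and Corollary \ref{Gal}. Section \ref{s51} treats twists which are unitary along one factor of $G$, up to a representation of that factor. Section \ref{s52} shows that superrigidity puts every twist in this form, and Section \ref{s53} concludes.

In Sections \ref{s51} and \ref{s52}, $\Gamma$ is discrete and cocompact, but may have torsion. The space $\cV_0(\rho)$ is still a module, since it embeds in the corresponding space for a torsion free subgroup of finite index. Proposition \ref{reduce} holds with the same proof. We assume there that
\begin{equation}\label{split}
\begin{gathered}
G=G_1\times G_2\text{ is semisimple},\qquad\dim\fp_1\text{ is odd},\\
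\Gamma_1=\Gamma\cap G_1\text{ is cocompact in }G_1 .
\end{gathered}
\end{equation}
The group $G_2$ may be trivial.

\subsection{Partially unitary twists}\label{s51}

\begin{prop}\label{partial}
Let $E$ be an irreducible finite dimensional representation of $G_1$. Let $\rho'$ be a representation of $\Gamma$ whose restriction to $\Gamma_1$ preserves a Hermitian metric. If $\cV_0(\rho'\otimes E)$ is acyclic, it is a Fried module.
\end{prop}

\begin{proof}
Take $W\subset\cV(\rho')$ as in Proposition \ref{reduce}, so that $W\otimes E$ is acyclic. Write $W=W'\oplus W''$, where $W'$ is the generalised eigenspace of $\sZ(\fg_1)$ for $\chi_{E^*}$, and $W''$ is the sum of the other ones. By Theorem \ref{local}, $W''\otimes E$ is a Fried module. We must show the same for the acyclic module $W'\otimes E$.

Let $Y$ be a $K_2$-isotypic component of $W'$. It is a module for $G_1$, killed by an ideal of finite codimension in $\sZ(\fg_1)$, so it has finite length. For $g_2\in G_2$, the map $f\mapsto f(\cdot,g_2)$ is a $(\fg_{1,\bC},K_1)$-morphism from $Y$ to the space $\cV(\rho'|_{\Gamma_1})$ formed on $G_1$. The kernels of these maps have zero intersection. Since $Y$ has finite length, finitely many of them already have zero intersection. The target has an invariant $L^2$-product. So $Y$ is a direct sum of irreducible unitary modules with infinitesimal character $\chi_{E^*}$.

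By Schur's lemma, we get a finite decomposition
\[
W'=\bigoplus_\pi\pi\boxtimes W_\pi ,
\]
where the $\pi$ are such unitary modules for $G_1$, and the $W_\pi$ are modules for $G_2$. By the K\"unneth formula,
\[
H^\bullet(\fg_1,K_1;\pi\otimes E)\otimes H^\bullet(\fg_2,K_2;W_\pi)=0 .
\]
The first factor is non zero by \eqref{VZS}. So each $W_\pi$ is acyclic, and Proposition \ref{product} applies to $(\pi\otimes E)\boxtimes W_\pi$.
\end{proof}

\subsection{Superrigidity}\label{s52}
Assume in addition that $G_1$ is the group of real points of a simply connected semisimple algebraic group, without compact factors and of real rank at least $2$, and that $\Gamma_1$ is irreducible.

We use Margulis' superrigidity theorem \cite{Ma} in the following form; see \cite[Chapter 16]{Mo}. For every homomorphism $\rho:\Gamma_1\to\GL_n(\bR)$, there are a continuous homomorphism $\varphi:G_1\to\GL_n(\bR)$ and a compact group $C$ centralising $\varphi(G_1)$, such that $\rho(\gamma)\in\varphi(\gamma)C$ for all $\gamma$ in a subgroup of finite index. In particular,
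\begin{equation}\label{bdd}
\{\varphi(\gamma)^{-1}\rho(\gamma):\gamma\in\Gamma_1\}\text{ is relatively compact in }\GL_n(\bR).
\end{equation}

\begin{prop}\label{rigid}
Every $\rho:\Gamma\to\GL_r(\bC)$ is a direct sum of representations $\rho'\otimes E$, with $\rho'$ and $E$ as in Proposition \ref{partial}.
\end{prop}

\begin{proof}
View $\rho$ as a real representation, and take $\varphi$ as above. We first show that \eqref{bdd} determines $\varphi$. If $\varphi'$ also satisfies \eqref{bdd}, then $\varphi(g)^{-1}\varphi'(g)$ is bounded on $\Gamma_1$. By cocompactness, it is bounded on $G_1$. On a unipotent one parameter subgroup it is a polynomial, so it equals $1$ there. These subgroups generate $G_1$, so $\varphi'=\varphi$.

Applying this to the conjugate of $\varphi$ by $\sqrt{-1}$, we see that $\varphi$ is complex linear. Next, let $\gamma=(\gamma_1,\gamma_2)\in\Gamma$. Since $\Gamma_1$ is normal in $\Gamma$, the homomorphism $g\mapsto\rho(\gamma)^{-1}\varphi(\gamma_1g\gamma_1^{-1})\rho(\gamma)$ satisfies \eqref{bdd}. So it equals $\varphi$. In other words, $u(\gamma)=\varphi(\gamma_1)^{-1}\rho(\gamma)$ commutes with $\varphi(G_1)$.

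It follows that $u$ is a representation of $\Gamma$. By \eqref{bdd}, $u(\Gamma_1)$ is relatively compact. The isotypic decomposition of $\varphi$, with $u$ acting on the multiplicity spaces, is the required one.
\end{proof}

\subsection{Proofs of Theorem \ref{B} and Corollary \ref{Gal}}\label{s53}
Let $\rho$ be acyclic. By Proposition \ref{global}, we must show that $\cV_0(\rho)$ is a Fried module. If $X$ has a Euclidean factor, then $Z_G$ is noncompact, and Theorem \ref{centre} applies.

Otherwise, let $L\subset K$ be the kernel of the action of $G$ on $X$. Then $\overline G=G/L$ is semisimple, with trivial centre and no compact factors. Let $\widetilde G$ be the group of real points of the simply connected algebraic group with the same Lie algebra. It is a connected finite cover of $\overline G$. Let $\overline\Gamma$ be the image of $\Gamma$ in $\overline G$, and let $\widetilde\Gamma$ be its preimage in $\widetilde G$. The group $\overline\Gamma$ acts on the vectors fixed by $\rho(\Gamma\cap L)$. Call this representation $\overline\rho$, and call its pullback $\widetilde\rho$. Then
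\[
\cV_0(\rho)^L=\cV_0(\overline\rho)=\cV_0(\widetilde\rho).
\]
For both $G$ and $\widetilde G$, the representations $\Lambda^i(\fp_\bC^*)$ and $\he_j$ are pulled back from $K/L$; for $\he_j$ this follows from the injectivity in c). So $\cV_0(\rho)$ and $\cV_0(\widetilde\rho)$ have the same bicomplex and the same zeta function. We may therefore replace $(G,\Gamma,\rho)$ by $(\widetilde G,\widetilde\Gamma,\widetilde\rho)$.

Now $G$ is a direct product of groups, each of which meets $\Gamma$ in an irreducible cocompact lattice \cite[Theorem 5.22]{Ra}. By hypothesis, one of them, say $G_1$, has an odd dimensional symmetric space which is not real hyperbolic. The other noncompact symmetric spaces of rank one are even dimensional. So $G_1$ has real rank at least $2$. Let $G_2$ be the product of the remaining factors. Then \eqref{split} and the assumptions of Section \ref{s52} hold. By Propositions \ref{rigid} and \ref{partial}, the acyclic module $\cV_0(\rho)$ is a direct sum of Fried modules. This proves Theorem \ref{B}.

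By \cite[Theorem 10.1]{CM}, $\TCM(F_\rho)^{-1}$ is the combinatorial torsion of \cite[Section 9]{CM}. Up to a sign determined by dimensions, this is an alternating product of minors of matrices whose entries are integral combinations of entries of the $\rho(\gamma)$. It lies in any field containing these entries, and its formation commutes with automorphisms of $\bC$. Such automorphisms also preserve acyclicity. Corollary \ref{Gal} follows. \qed

\section{A counterexample on hyperbolic $3$-manifolds}\label{S6}
We now prove Theorem \ref{C}. Section \ref{s61} shows that all non trivial characters near the trivial one are acyclic. In Section \ref{s62}, we select some for which the flat Laplacian has a large generalised kernel.

By a theorem of Myers \cite{My}, every closed oriented $3$-manifold is homology cobordant to a hyperbolic one. A homology cobordism preserves the cohomology ring. So there is a closed oriented hyperbolic $3$-manifold $Z$ with
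\begin{equation}\label{torus}
H^\bullet(Z,\bC)\simeq\Lambda^\bullet(\bC^3)
\end{equation}
as graded rings. Fix any such $Z$.

Here $G={\rm SO}^0(3,1)$, $\ell=1$ and $\fp_\fm=0$. So $\he_0=\he_2=1$ and $\he_1=\fp_\bC^*-1$. Put $h_i=\dim\Omega_0^i(Z,F_\rho)$. By \eqref{RV},
\[
R_{\cV_0(\rho)}(\sigma)=\sigma^{2(h_1-h_0)}(\sigma^2-2\alpha\sigma)^{-h_0}(\sigma^2+2\alpha\sigma)^{-h_0}.
\]
Thus \eqref{lim} gives M\"uller's formula \cite[Theorem 1.1]{M20}, which in our normalisation reads
\begin{equation}\label{order}
{\rm ord}_{\sigma=0}R_\rho=2h_1-4h_0 .
\end{equation}

\subsection{Characters near the trivial one}\label{s61}
Let $\mathcal H^1\simeq\bC^3$ be the space of complex harmonic $1$-forms. For $z\in\mathcal H^1$, let $\rho_z$ be the holonomy of the flat connection $d_z=d+z\wedge$ on the trivial line bundle. The corresponding codifferential is $\partial_z=d^*-\iota_z$, where the contraction is complex linear in $z$. So the flat Laplacian $\Box_z$ differs from the Hodge Laplacian $\Box_0$ by a first order operator which is polynomial in $z$.

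Choose $\epsilon>0$ smaller than all positive eigenvalues of $\Box_0$. For small $z$, let $\Pi_z$ be the spectral projector of $\Box_z$ for the disc $|\lambda|<\epsilon$. The finite rank operators $\Pi_z$ and $\Box_z\Pi_z$ on $L^2$ depend holomorphically on $z$. The range $C_z$ of $\Pi_z$ is a bicomplex of smooth forms, of dimensions $1,3,3,1$. It contains $\Omega_0^\bullet(Z,F_{\rho_z})$, and its $d_z$-cohomology is $H^\bullet(Z,F_{\rho_z})$.

\begin{prop}\label{acyc}
For all small $z\ne0$, the character $\rho_z$ is acyclic.
\end{prop}

\begin{proof}
The harmonic projection $\Pi_0:C_z\to C_0$ is an isomorphism. Its inverse satisfies $J_z=1+O(|z|)$, as a map from $C_0$ to $L^2$. Since $\Pi_0d=0$, the differential of $C_z$ is transported to
\[
\Pi_0d_zJ_z=\Pi_0(z\wedge J_z\,\cdot\,)=[z]\cup\,\cdot\ +O(|z|^2)
\]
on $C_0=H^\bullet(Z,\bC)$. By \eqref{torus}, cup product with a non zero class of degree one is an exact differential. Exactness is an open condition, and the unit sphere of $\mathcal H^1$ is compact. So $|z|^{-1}\Pi_0d_zJ_z$ is exact for all small $z\ne0$.
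\end{proof}

\subsection{Proof of Theorem \ref{C}}\label{s62}
The two functions
\[
t_0(z)=\Tr\big[\Box_z|_{C_z^0}\big],\qquad t_1(z)=\Tr\big[\Box_z|_{C_z^1}\big]
\]
are holomorphic near $0\in\bC^3$ and vanish at $0$. Their common zero set therefore has dimension at least $1$ at $0$. Choose an arbitrarily small $z\ne0$ in this set, and put $\Omega_0^i=\Omega_0^i(Z,F_{\rho_z})$. By Proposition \ref{acyc}, $\Omega_0^\bullet$ is an acyclic bicomplex.

Since $\dim C_z^0=1$ and $t_0(z)=0$, the space $\Omega_0^0$ is spanned by a function $f$ with $\Box_zf=0$. So $h_0=1$. By exactness, $d_zf\ne0$, and $\partial_z:\Omega_0^1\to\Omega_0^0$ is surjective. Its kernel contains $d_zf$, because $\partial_zd_zf=\Box_zf=0$. Hence $h_1\ge2$.

Thus at least two of the three eigenvalues of $\Box_z$ on $C_z^1$ vanish. Their sum $t_1(z)$ is zero, so the third vanishes too, and $h_1=3$. By \eqref{order}, $R_{\rho_z}$ has a zero of order $6-4=2$ at $\sigma=0$. \qed

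\begin{re}
Unimodularity does not restore the identity. The representation $\rho_z\oplus\rho_{-z}$ takes values in ${\rm SL}_2(\bC)$ and is acyclic. Since $R_{\rho^*}=R_\rho$ \cite[Proposition 4.4]{Scx}, its zeta function has a zero of order $4$ at $0$.
\end{re}

\section{The case of orbifolds}\label{S7}
Finally, we allow the discrete cocompact group $\Gamma$ to have torsion, so that $Z$ is a closed orbifold. We take for $R_\rho$ the zeta function of \cite{SY} and \cite[Section 7]{Scx}, and we define $\TCM$ by \eqref{defCM}. We say that $Z$ is of hyperbolic type if its finite manifold covers are.

\begin{thm}\label{orb}
Theorems \ref{A} and \ref{B} remain true when $\Gamma$ has torsion.
\end{thm}

\begin{proof}
By \cite[Section 7]{Scx}, we still have $R_\rho=1$ for $\delta(G)\ge3$, and \eqref{detf} for $\delta(G)=1$. So Proposition \ref{global} holds. Acyclicity is still an open condition, as one sees from an equivariant triangulation of a finite Galois cover which is a manifold. Sections \ref{S2} and \ref{S3} do not involve $\Gamma$. The remaining arguments of Sections \ref{S4} and \ref{S5} use only that $\Gamma$ is discrete and cocompact.
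\end{proof}

\end{document}
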